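# A short proof of the existence of the modular vector fields for quasi Jacobi forms of index zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Movasati and Villaflor Loyola constructed commuting modular vector fields on the moduli space of abelian varieties with two marked points and a frame of relative de Rham cohomology. Their proof uses a global uniformization by a generalized period domain. We replace it by one infinitesimal lemma and a dimension count: the Gauss–Manin matrix maps each tangent space injectively to a Lie algebra of the same dimension. The formula behind the lemma also gives the explicit vector fields in genus one, without computing the connection matrix.

## 1. Introduction

### The theorem

Let $\pi:X\to S$ be a principally polarized abelian scheme of relative dimension $g\ge1$ over a $\mathbb Q$-scheme. Let $O$ be its zero section and $P$ a section disjoint from $O$. Put $Y=O\sqcup P$, with ideal sheaf $I$, and
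$$H=H^1_{\rm dR}(X,Y)=R^1\pi_*\big(I\xrightarrow{d}\Omega^1_{X/S}\xrightarrow{d}\Omega^2_{X/S}\to\cdots\big).$$
This complex is the kernel of the surjection $\Omega^\bullet_{X/S}\to\mathcal O_Y$, so it is quasi-isomorphic to the cone used in [CMV]. There is an exact sequence
$$0\to\mathcal O_S\,\alpha_0\to H\to H^1_{\rm dR}(X/S)\to0,$$
where $\alpha_0$ is the boundary of the function on $Y$ equal to $1$ on $O$ and $0$ on $P$. The bundle $H$ contains $F^1=\pi_*\Omega^1_{X/S}$. It inherits from its quotient the alternating pairing defined by the polarization.

A *frame* is a basis $\alpha=(\alpha_0,\dots,\alpha_{2g})^{\rm tr}$ of $H$, beginning with this $\alpha_0$, such that $\alpha_1,\dots,\alpha_g\in F^1$ and
$$(\langle\alpha_i,\alpha_j\rangle)=\Phi:=\begin{pmatrix}0&0&0\\0&0&1_g\\0&-1_g&0\end{pmatrix}.$$
Let $\mathsf T$ be the moduli space of triples $(X,P,\alpha)$. For a vector field $v$ on $\mathsf T$, define the matrix $A_v$ by $\nabla_v\alpha=A_v\alpha$, where $\nabla$ is the Gauss–Manin connection.

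Number rows and columns from $0$ to $2g$, and put
$$\mathfrak g=\{C\in{\rm Mat}_{2g+1}(\mathbb Q):\ \text{row }0\text{ of }C\text{ is zero},\ \ C\Phi+\Phi C^{\rm tr}=0\}\cong\mathfrak{sp}_{2g}\ltimes\mathbb Q^{2g}.$$
For $1\le i\le j\le g$, let $C_{ij}$ have entry $-1$ at $(i,g+j)$ and at $(j,g+i)$. For $1\le k\le g$, let $C_k$ have entry $-1$ at $(k,0)$. All other entries are zero. These matrices lie in $\mathfrak g$.

**Main Theorem.**

1. $\mathsf T$ is a fine moduli space. It is a smooth quasi-projective variety over $\mathbb Q$ of dimension $2g^2+3g$.
2. The map $v\mapsto A_v$ is an isomorphism from the tangent bundle of $\mathsf T$ to $\mathfrak g\otimes\mathcal O_{\mathsf T}$.
3. There are unique vector fields $\mathsf v_{ij},\mathsf v_k$ on $\mathsf T$ with $A_{\mathsf v_{ij}}=C_{ij}$ and $A_{\mathsf v_k}=C_k$. They are defined over $\mathbb Q$, and any two of them commute.

Part 3 is [CMV, Theorem 1.2], and part 1 contains the general assertion of [CMV, Theorem 1.1]. The proof occupies §§2–4. Section 5 proves the remaining theorems of the introduction of [CMV], which concern genus one.

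### Previous work

Without the point $P$, the vector fields are due to Movasati in genus one [M1], and to Fonseca [F] and Movasati [M2] in general. Fonseca's construction is algebraic and works over $\mathbb Z$. It splits the tangent bundle into vertical and horizontal parts and applies the Kodaira–Spencer isomorphism for $\mathcal A_g$.

With the point $P$, the only proof for all $g$ that I know is [CMV, §8]. It constructs a generalized period domain and its quotient by $\mathrm{Sp}_{2g}(\mathbb Z)\ltimes\mathbb Z^{2g}$. It shows that the period map is a biholomorphism, using the corresponding theorem without $P$ and the Abel–Jacobi isomorphism. It then invokes [M2, Propositions 8.10 and 6.17] and descends to $\mathbb Q$.

In genus one, [CMV, §§6–7] computes the whole connection matrix and solves linear systems for the vector fields. Recently Cao [C] obtained an analogue of part 2 for a six-dimensional extension of the genus one space, also by computing the connection. The resulting differential equations for the Weierstrass functions are classical [FS]; see also [O2, Lemma 48].

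### What is new

The contribution is the proof. Over $\mathbb C$, part 2 is implicit in the biholomorphism of [CMV]. Here it follows directly from the Lemma of §4, and it gives existence, uniqueness, rationality and commutativity together. We need no period domain or global period theorem. We use neither the vector fields without $P$ nor the Kodaira–Spencer isomorphism for $\mathcal A_g$.

The Lemma rests on the classical relation, due to Griffiths and Katz, between $\nabla$ and the Kodaira–Spencer cocycle. Taking that cocycle with coefficients in $I$ treats $X$ and $P$ in a single step.

### Standard facts used

**(a)** For large $n$, principally polarized abelian schemes of dimension $g$ with a basis of the $n$-torsion have a quasi-projective fine moduli scheme $M_n$ over $\mathbb Q$ [GIT, Theorem 7.9]. It is smooth of pure dimension $g(g+1)/2$. Its complex components are quotients of the Siegel half-space, permuted transitively by $\mathrm{GL}_{2g}(\mathbb Z/n)$.

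**(b)** A morphism of abelian schemes preserving zero sections is a homomorphism. Over a connected base, two homomorphisms that agree on one fibre are equal [GIT, §6.1].

**(c)** The sheaf $H^1_{\rm dR}(X/S)$ is locally free of rank $2g$ and commutes with base change. Its pairing is perfect, $F^1$ is a Lagrangian subbundle, and $\pi^*F^1=\Omega^1_{X/S}$ [BBM, §§2.5, 5.1]. Over $\mathbb C$, integration identifies de Rham with singular cohomology [G], and the pairing with a constant multiple of the topological one.

## 2. The moduli space

We prove part 1. Remove the zero section from the universal abelian scheme over $M_n$. The resulting smooth quasi-projective scheme classifies pairs $(X,P)$ with level structure.

By (c), a frame is obtained locally by choosing a basis of $F^1$, completing it to a symplectic basis of $H^1_{\rm dR}(X/S)$, and lifting the last $g$ vectors to $H$. So frames form a Zariski locally trivial bundle with fibre $\mathrm{GL}_g\times\mathbb A^{g(g+1)/2}\times\mathbb A^g$. Its total space $\mathsf T_n$ is smooth and quasi-projective, of pure dimension
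$$\Big(\frac{g(g+1)}2+g\Big)+\Big(g^2+\frac{g(g+1)}2+g\Big)=2g^2+3g=\dim\mathfrak g.\tag{1}$$

The finite group $\Gamma=\mathrm{GL}_{2g}(\mathbb Z/n)$ acts freely on $\mathsf T_n$. Indeed, an automorphism of an abelian variety fixing $\alpha_1,\dots,\alpha_g$ is the identity on the Lie algebra, and hence is the identity in characteristic zero.

Thus $\mathsf T=\mathsf T_n/\Gamma$ is smooth and quasi-projective, and the polarized universal family descends to it. It is a fine moduli space because the level structures on any family form a $\Gamma$-torsor. It is geometrically connected by (a), since $\mathsf T_n\to M_n$ is smooth with geometrically connected fibres. ∎

## 3. The connection

We recall the Katz–Oda formula [KO], in its form for pairs. Let $S$ be smooth and affine, and let $(U_p)$ be a finite affine cover of $X$. Throughout, $d$ is the differential along the fibres.

A section of $H$ is represented by a cocycle $(\varphi_p,f_{pq})$. Here $\varphi_p$ is a closed relative 1-form on $U_p$, the $f_{pq}$ form a Čech cocycle with values in $I$, and $\varphi_q-\varphi_p=df_{pq}$. The coboundaries are $(dk_p,\,k_q-k_p)$ with $k_p\in I(U_p)$.

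Given a vector field $v$ on $S$, choose lifts $D_p$ to $U_p$ that are tangent to $Y$, meaning $D_pI\subset I$. They exist because $U_p$ is affine and smooth over $S$, and $Y$ is a disjoint union of sections. With $L$ the Lie derivative,
$$\nabla_v(\varphi_p,\ f_{pq})=\big(L_{D_p}\varphi_p,\ \ D_qf_{pq}+\varphi_p(D_q-D_p)\big).\tag{2}$$
The right side is a cocycle, by the identities $L_\xi\varphi_p=d(\varphi_p(\xi))$ and $\xi f_{pq}=(\varphi_q-\varphi_p)(\xi)$ for vertical $\xi$.

For completeness we check that (2) agrees with the definition in [CMV], namely $v\int_\delta\beta=\int_\delta\nabla_v\beta$ for paths $\delta$ with ends in $Y$. To integrate a cocycle, cut $\delta$ into arcs, each in some $U_p$. Sum the integrals of the $\varphi_p$, and add $f_{pq}(Q)$ at each point $Q$ where $\delta$ passes from $U_p$ to $U_q$.

Now differentiate along $v$, writing $\dot Q$ for the velocity of $Q$. Leibniz's rule gives the integrals of the $L_{D_p}\varphi_p$. It gives no term at the ends of $\delta$, because the lifts are tangent to $Y$. At $Q$ it gives
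$$\varphi_p(\dot Q-D_p)-\varphi_q(\dot Q-D_q)+\dot Qf_{pq}=D_qf_{pq}+\varphi_p(D_q-D_p),$$
as required.

Formula (2) shows that $\nabla$ is algebraic and defined over $\mathbb Q$. The description by integrals shows that it is flat, kills $\alpha_0$ and preserves the pairing.

## 4. Proof of the Main Theorem

**Lemma.** *Let $t\in\mathsf T(\mathbb C)$, and let $v$ be a tangent vector at $t$. If $A_v=0$, then $v=0$.*

*Proof.* View $v$ as a morphism $\operatorname{Spec}\mathbb C[\varepsilon]\to\mathsf T$, where $\varepsilon^2=0$. Since $\mathsf T$ is a fine moduli space, it suffices to show that the family $v^*(X,P,\alpha)$ is constant. Extend $v$ to a vector field on an affine neighbourhood of $t$, and choose lifts $D_p$ as in §3.

The forms $\alpha_1,\dots,\alpha_g$ are a basis of $\Omega^1_{X/\mathsf T}$. Let $\partial_1,\dots,\partial_g$ be the dual vertical vector fields. For $1\le i\le g$, apply (2) to the cocycle $(\alpha_i,0)$. Since $\nabla_v\alpha_i$ vanishes at $t$, there are $k^i_p\in I(U_p)$ with
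$$\alpha_i(D_q-D_p)=k^i_q-k^i_p\qquad\text{on the fibre }X_t.$$
Replace $D_p$ by $D_p-\sum_ik^i_p\partial_i$. The new lifts are still tangent to $Y$, and they agree with one another along $X_t$.

The ring homomorphisms $f\mapsto(f+\varepsilon D_pf)|_{X_t}$ therefore glue to a morphism
$$\Psi:X_t\times\operatorname{Spec}\mathbb C[\varepsilon]\longrightarrow v^*X$$
of flat $\mathbb C[\varepsilon]$-schemes. It is the identity modulo $\varepsilon$, so it is an isomorphism. It respects $O$ and $P$ because the lifts are tangent to $Y$. By (b), it also respects the group law and the polarization.

Finally, $\Psi$ pulls a cocycle $(\varphi_p,f_{pq})$ back to
$$(\varphi_p,\ f_{pq})|_{X_t}+\varepsilon\,(L_{D_p}\varphi_p,\ D_qf_{pq})|_{X_t}.$$
Since $D_q=D_p$ along $X_t$, comparison with (2) gives
$$\Psi^*\alpha=\alpha(t)+\varepsilon(\nabla_v\alpha)(t)=\alpha(t).$$
So the family is constant. ∎

*Proof of part 2.* Since $\nabla\alpha_0=0$, row $0$ of $A_v$ vanishes. Differentiating the constants $\langle\alpha_i,\alpha_j\rangle$ gives $A_v\Phi+\Phi A_v^{\rm tr}=0$. Thus $A$ is a morphism, defined over $\mathbb Q$, from the tangent bundle to $\mathfrak g\otimes\mathcal O_{\mathsf T}$. The two bundles have equal rank by (1), and $A$ is injective at every complex point by the Lemma. Hence $A$ is an isomorphism. ∎

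*Proof of part 3.* The unique solutions are $\mathsf v_{ij}=A^{-1}(C_{ij})$ and $\mathsf v_k=A^{-1}(C_k)$, and they are defined over $\mathbb Q$.

Let $v,w$ be two of them. Each $\nabla_w\alpha_l$ is a constant linear combination of $\alpha_0,\alpha_{g+1},\dots,\alpha_{2g}$, and $\nabla_v$ kills these classes. So $\nabla_v\nabla_w\alpha=0$, and likewise $\nabla_w\nabla_v\alpha=0$. Flatness gives $A_{[v,w]}=0$, and therefore $[v,w]=0$. ∎

## 5. Genus one

Let $g=1$. As in [CMV], the sign of the pairing is fixed by $\langle dx/y,\,x\,dx/y\rangle=1$.

### The universal family

**Theorem A** ([CMV, Theorem 1.1]). *Put $t_3=4a^3-t_2a-b^2$ and $\Delta=27t_3^2-t_2^3$. Then*
$$\mathsf T=\operatorname{Spec}\mathbb Q[a,b,c,t_1,t_2,\Delta^{-1}].$$
*The universal curve is $y^2=4x^3-t_2x-t_3$, with $P=(a,b)$. Where $a\ne0$, the universal frame is represented by the meromorphic forms*
$$d\Big(\frac{x-a}x\Big),\qquad\frac{dx}y,\qquad\Big(c-\frac b{2a}\Big)d\Big(\frac{x-a}x\Big)+(x+t_1)\frac{dx}y-d\Big(\frac y{2x}\Big).\tag{3}$$

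The representatives (3) degenerate at $a=0$. The cocycles (4) below are valid everywhere.

*Proof.* Over any $\mathbb Q$-scheme, $(X,\alpha_1)$ has a unique equation $y^2=4x^3-t_2x-t_3$ with $\alpha_1=dx/y$ and $\Delta$ invertible [KM, §2.2]. A section disjoint from $O$ is a solution $(a,b)$ of this equation. Put
$$\omega=\frac{dx}y,\qquad\eta=(x+t_1)\omega,\qquad h=\frac y{2x},$$
and cover $X$ by $U_0=X\setminus O$ and $U_1=X\setminus(P\cup\{x=0\})$. The form
$$\eta-dh=\Big(t_1-\frac{t_2}{4x}-\frac{t_3}{2x^2}\Big)\omega$$
is regular on $U_1$. Since $U_0\cap U_1$ misses $Y$, we have cocycles $(\varphi_0,\varphi_1,f_{01})$:
$$\alpha_0=(0,0,1),\qquad\alpha_1=(\omega,\omega,0),\qquad\alpha_2=(\eta,\ \eta-dh,\ c-h).\tag{4}$$

Here $\alpha_2=\beta+t_1\alpha_1+c\alpha_0$, where $\beta$ is independent of $t_1,c$ and lifts the class of $x\,dx/y$. So every class whose pairing $\langle\alpha_1,\cdot\rangle$ equals $1$ has this form for unique $t_1,c$. This identifies $\mathsf T$.

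Where $a\neq0$, let $e=(x-a)/x$. Add the coboundary $(0,de,e-1)$ to $\alpha_0$, and add $c-b/(2a)$ times this coboundary to $\alpha_2$. The third entries then vanish at $P$, so the cocycles extend to the cover $U_0,\ U_1\cup P$. Their entries on the neighbourhood $U_1\cup P$ of $Y$ are the forms (3). ∎

### The vector fields

**Theorem B** ([CMV, Theorem 1.3]). *The unique vector fields with*
$$\nabla_{\mathsf R_\tau}(\alpha_0,\alpha_1,\alpha_2)=(0,-\alpha_2,0),\qquad\nabla_{\mathsf R_z}(\alpha_0,\alpha_1,\alpha_2)=(0,-\alpha_0,0)$$
*are*
$$\begin{aligned}
\mathsf R_\tau={}&\Big(-2a^2+2at_1+bc+\frac{t_2}3\Big)\partial_a+\Big(6a^2c-\frac{ct_2}2-3ab+3bt_1\Big)\partial_b\\
&+\Big(ac+ct_1-\frac b2\Big)\partial_c+\Big(t_1^2-\frac{t_2}{12}\Big)\partial_{t_1}+(4t_1t_2-6t_3)\partial_{t_2},\\
\mathsf R_z={}&b\,\partial_a+\Big(6a^2-\frac{t_2}2\Big)\partial_b+(a+t_1)\partial_c.
\end{aligned}$$

*Proof.* Uniqueness and $\nabla\alpha_0=0$ are already known. We exhibit lifts and apply (2) to (4). Let $\partial=y\partial_x+(6x^2-t_2/2)\partial_y$ be the vertical field dual to $\omega$.

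*The field $\mathsf R_z$.* It kills $t_1,t_2,t_3$, so it has a lift $D_1$ that kills $x$ and $y$. This lift is tangent to $O$, and $D_0=D_1+\partial$ is tangent to $P$. Formula (2) gives
$$\nabla_{\mathsf R_z}\alpha_1=(0,0,-1)=-\alpha_0,\qquad\nabla_{\mathsf R_z}\alpha_2=(dx,\ 0,\ a-x).$$
The last cocycle is the coboundary of $(k_0,k_1)=(x-a,0)$.

*The field $\mathsf R_\tau$.* Differentiating the definition of $t_3$ gives $\mathsf R_\tau t_3=6t_1t_3-t_2^2/3$. Extend $\mathsf R_\tau$ to a derivation $D$ by
$$Dx=-2x^2+2t_1x+\frac{t_2}3,\qquad Dy=3(t_1-x)y.$$
Apart from the terms in $t_1$, these are the formulas for Oberdieck's Jacobi–Serre derivative [O1]; compare [CMV, §9.4]. Expanding shows that
$$D(4x^3-t_2x-t_3)=6(t_1-x)(4x^3-t_2x-t_3).$$
Also $D(y^2)=6(t_1-x)y^2$, so $D$ is a lift of $\mathsf R_\tau$ to $U_0$. It satisfies
$$\begin{aligned}
L_D\omega&=(2t_1-4x)\omega-3(t_1-x)\omega=-\eta,\\
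L_D\eta&=\big(Dx+Dt_1-(x+t_1)^2\big)\omega=\Big(\frac{t_2}4-3x^2\Big)\omega=-\frac{dy}2.
\end{aligned}\tag{5}$$

Take $D_0=D+c\,\partial$ and $D_1=D+h\,\partial$. The coefficients of $\partial_a$ and $\partial_b$ in $\mathsf R_\tau$ are the values at $P$ of $D_0x$ and $D_0y$. Hence $D_0$ is tangent to $P$. Next,
$$\frac{D_1x}x=2t_1-\frac{t_2}{6x}-\frac{t_3}{2x^2},\qquad\frac{D_1y}y=3t_1-\frac{t_2}{4x}.\tag{6}$$
So $D_1$ multiplies each of the coordinates $x/y$ and $1/y$ at $O$ by a regular function. It is therefore regular on $U_1$ and tangent to $O$.

Since $D_1-D_0=(h-c)\partial$, formulas (2) and (5) give
$$\nabla_{\mathsf R_\tau}\alpha_1=(-\eta,\ -\eta+dh,\ h-c)=-\alpha_2.$$
For $\alpha_2$, put
$$k_0=c(x+t_1)-\frac y2-\mathsf R_\tau c,\qquad k_1=t_1h-D_1h=h\Big(\frac{t_2}{12x}-\frac{t_3}{2x^2}\Big),$$
where the last equality comes from (6). The function $k_0$ vanishes at $P$ by the formula for $\mathsf R_\tau c$. The function $k_1$ vanishes at $O$, where $h$ has a simple pole and $1/x$ a double zero.

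By (5), the first entry of $\nabla_{\mathsf R_\tau}\alpha_2$ is $dk_0$. The third entry is
$$D_1(c-h)+(h-c)(x+t_1)=k_1-k_0.$$
The cocycle condition makes the second entry $dk_1$. Thus $\nabla_{\mathsf R_\tau}\alpha_2$ is a coboundary. ∎

### The coordinates as quasi Jacobi forms

Fix $\lambda=(2\pi i)^{1/2}$, and let a prime denote $(2\pi i)^{-1}\partial/\partial z$. We use the normalizations of [CMV] and [O2]. The function $\wp$ is $(2\pi i)^{-2}$ times the Weierstrass function of $\mathbb Z\tau+\mathbb Z$, and $J_1=\theta_1'/\theta_1$. Classically, $J_1$ is odd and
$$\wp'^2=4\wp^3-\frac{E_4}{12}\wp+\frac{E_6}{216},\qquad J_1'=\frac{E_2}{12}-\wp,$$
$$J_1(z+1)=J_1(z),\qquad J_1(z+\tau)=J_1(z)-1.$$

Let $\operatorname{Im}\tau>0$ and $z\notin\mathbb Z\tau+\mathbb Z$. The point $\mathsf t(\tau,z)\in\mathsf T(\mathbb C)$ of [CMV, §9.1] is defined by the following condition. For some path $\delta_0$ from $O$ to $P$ and some basis $\delta_1,\delta_2$ of $H_1(X,\mathbb Z)$,
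$$\Big(\int_{\delta_j}\alpha_1\Big)_j=\lambda\,(z,\tau,1),\qquad\Big(\int_{\delta_j}\alpha_2\Big)_j=\lambda\,(0,1,0).\tag{7}$$

**Theorem C** ([CMV, Theorem 1.4]). *Exactly one point satisfies (7). At this point,*
$$(a,b,c,t_1,t_2,t_3)=\Big(\lambda^2\wp,\ \lambda^3\wp',\ -\lambda J_1,\ -\frac{\lambda^2E_2}{12},\ \frac{\lambda^4E_4}{12},\ -\frac{\lambda^6E_6}{216}\Big).$$

*Proof.* The first condition in (7) says that $X=\mathbb C/(\mathbb Z\tau+\mathbb Z)$, with a coordinate $u$ such that $\alpha_1=\lambda\,du$ and $u(P)=z$. By uniqueness of the Weierstrass equation, $x=\lambda^2\wp(u)$ and $y=\lambda^3\wp'(u)$. This gives $a,b,t_2,t_3$ and leaves $c,t_1$ free.

Put $s=t_1+\lambda^2E_2/12$ and $G(u)=\lambda(su-J_1(u))$, so that $\eta=dG$. The function $G-h$ is odd and regular at $0$, so it vanishes there. By (4), the periods of $\alpha_2$ are therefore
$$G(z)-c,\qquad\lambda(s\tau+1),\qquad\lambda s.$$
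They equal $0,\lambda,0$ exactly when $s=0$ and $c=-\lambda J_1(z)$. ∎

## References

[BBM] P. Berthelot, L. Breen, W. Messing, *Théorie de Dieudonné cristalline II*, Lecture Notes in Math. 930, Springer, 1982.

[C] J. Cao, *Gauss-Manin connection in disguise: limiting periods and quasi-Jacobi forms*, arXiv:2610.26074.

[CMV] J. Cao, H. Movasati, R. Villaflor Loyola, *Gauss-Manin connection in disguise: Quasi Jacobi forms of index zero*, arXiv:2109.00587.

[F] T. J. Fonseca, *Higher Ramanujan equations and periods of abelian varieties*, arXiv:1807.11044.

[FS] G. Frobenius, L. Stickelberger, *Ueber die Differentiation der elliptischen Functionen nach den Perioden und Invarianten*, J. Reine Angew. Math. 92 (1882).

[G] A. Grothendieck, *On the de Rham cohomology of algebraic varieties*, Publ. Math. IHÉS 29 (1966).

[GIT] D. Mumford, J. Fogarty, F. Kirwan, *Geometric Invariant Theory*, 3rd ed., Springer, 1994.

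[KM] N. Katz, B. Mazur, *Arithmetic Moduli of Elliptic Curves*, Princeton University Press, 1985.

[KO] N. Katz, T. Oda, *On the differentiation of De Rham cohomology classes with respect to parameters*, J. Math. Kyoto Univ. 8 (1968).

[M1] H. Movasati, *Quasi-modular forms attached to elliptic curves, I*, arXiv:1110.3664.

[M2] H. Movasati, *Modular and Automorphic Forms & Beyond*, World Scientific. Proposition numbers are as cited in [CMV].

[O1] G. Oberdieck, *A Serre derivative for even weight Jacobi forms*, arXiv:1209.5628.

[O2] G. Oberdieck, *Gromov–Witten invariants of the Hilbert schemes of points of a K3 surface*, Geom. Topol. 22 (2018).
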